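\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\odd}{{\rm odd}}

\title{\bf Minimum non-$\lambda$-choosable graphs with given chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a multi-set of positive integers, not all equal to $1$, with sum $k$, and let $\phi(\lambda)$ be the least order of a $k$-chromatic graph that is not $\lambda$-choosable. We show that the formula for $\phi(\lambda)$ stated by Zhu and Zhu can exceed the true value by an arbitrarily large amount, and we determine $\phi(\lambda)$ for every $\lambda$. The answer depends on the members of $\lambda$ modulo $3$. It is a special case of a bound for graphs of any chromatic number $\chi\le k$, which is sharp in a wide range. To prove that bound, we characterize the non-$k$-choosable complete $\chi$-partite graphs with $\chi\le k$ and at most $3k-\chi+2$ vertices. This sharpens a theorem of Noel, West, Wu and Zhu, and gives the largest choice number of an $n$-vertex $\chi$-chromatic graph for all $n\le 3\chi$.

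\medskip
\noindent{\bf Keywords:} $\lambda$-choosability, chromatic-choosable graph, Ohba's conjecture, complete multipartite graph.
\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colours, and an \emph{$L$-colouring} is a proper colouring in which each vertex gets a colour from its list. If an $L$-colouring exists whenever all lists have size at least $k$, then $G$ is \emph{$k$-choosable}. The least such $k$ is the \emph{choice number} $ch(G)$. We call a partite set of a complete multipartite graph a \emph{part}, or an \emph{$i$-part} if it has $i$ vertices. The symbol $i\star m$ stands for $m$ copies of $i$, so that $K_{3\star s,1\star t}$ has $s$ parts of size $3$ and $t$ parts of size $1$.

Ohba \cite{Ohba2002} conjectured, and Noel, Reed and Wu \cite{NRW} proved, that $ch(G)=\chi(G)$ when $|V(G)|\le 2\chi(G)+1$. Their theorem has been extended in two directions. Noel, West, Wu and Zhu allowed the lists to be larger than the chromatic number, and Zhu and Zhu allowed one more vertex.

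\begin{theorem}[\cite{NWWZ}]\label{thm-nwwz}
If $\chi(G)\le k$ and $|V(G)|+\chi(G)\le 3k+1$, then $G$ is $k$-choosable.
\end{theorem}

\begin{theorem}[\cite{ZZ}]\label{thm-zz}
A complete $k$-partite graph with at most $2k+2$ vertices is $k$-choosable, unless $k$ is even and the graph is $K_{4,2\star(k-1)}$ or $K_{3\star(k/2+1),1\star(k/2-1)}$.
\end{theorem}

The two exceptions are indeed not $k$-choosable \cite{EOOS}. Moreover, Ohba \cite{Ohba2004} showed that an $n$-vertex complete $\chi$-partite graph with only $1$-parts and $3$-parts has choice number
\begin{equation}\label{eq-ohba}
\max\{\chi,\lceil (n+\chi-1)/3\rceil\}.
\end{equation}

Zhu \cite{Zhu} introduced a scale between colourability and choosability. Let $\lambda=\{k_1,\ldots,k_q\}$ be a multi-set of positive integers with sum $k_\lambda$. We call $L$ a \emph{$\lambda$-list assignment} if the colours can be divided into disjoint sets $C_1,\ldots,C_q$ with $|L(v)\cap C_i|\ge k_i$ for all $v$ and $i$. A graph is \emph{$\lambda$-choosable} if it has an $L$-colouring for each such $L$. In particular, a $k_\lambda$-choosable graph is $\lambda$-choosable. If all $k_i$ equal $1$, then $\lambda$ is \emph{trivial}, and every $k_\lambda$-colourable graph is $\lambda$-choosable.

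\begin{definition}
For $1\le\chi\le k_\lambda$, let $\phi(\lambda,\chi)$ be the least order of a $\chi$-chromatic graph that is not $\lambda$-choosable, or $\infty$ if there is no such graph. Let $\phi(\lambda)=\phi(\lambda,k_\lambda)$.
\end{definition}

Let $m_\lambda(1)$ and $m_\lambda(\odd)$ count the members of $\lambda$ that are equal to $1$ and that are odd, respectively. For non-trivial $\lambda$, Zhu and Zhu \cite{ZZlambda} proved that
$2k_\lambda+m_\lambda(1)+2\le\phi(\lambda)\le 2k_\lambda+m_\lambda(\odd)+2$.
The main theorem of their later paper \cite{ZZmin} states that $\phi(\lambda)$ equals
\begin{equation}\label{eq-old}
2k_\lambda+\min\{m_\lambda(\odd)+2,\ 3m_\lambda(1)+3\}.
\end{equation}

This value is an upper bound, but it is not always attained. For $\lambda=\{1,3,3,3\}$ it is $26$. Consider the $25$-vertex graph $K_{4\star5,1\star5}$, and take $13$ colours, divided into one single colour and three sets of four. Give the $j$th vertex of each $4$-part all colours except the $j$th colour of each set of four, and give the other vertices all colours. This is a $\lambda$-list assignment. At most one $4$-part can be monochromatic, so a proper colouring from these lists would need $14$ colours. Hence $\phi(\lambda)\le 25$. The gap in \cite{ZZmin} lies in Case 1 of Section 3 of the arXiv version. One of the $4$-tuples used there has an entry $|I_2|-1$, which is negative when the graph has no $2$-part.

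The missing parameter is
$$r_\lambda=\sum_{i=1}^q\bigl(3\lceil k_i/3\rceil-k_i\bigr).$$
A member of $\lambda$ contributes $0$, $2$ or $1$ to $r_\lambda$ according as it is $0$, $1$ or $2$ modulo $3$.

\begin{theorem}\label{thm-main}
For every non-trivial multi-set $\lambda$ of positive integers,
$$\phi(\lambda)=2k_\lambda+\min\{m_\lambda(\odd)+2,\ 3m_\lambda(1)+3,\ r_\lambda+3\}.$$
\end{theorem}

For $\lambda=\{1\star a,3\star(2a+1)\}$, this is smaller than (\ref{eq-old}) by $a$. Theorem \ref{thm-main} is the case $d=0$ of the following result.

\begin{theorem}\label{thm-general}
Assume $\lambda$ is non-trivial, $k=k_\lambda$, $1\le\chi\le k$ and $d=k-\chi$. Then
$$\phi(\lambda,\chi)\ge 2k+d+\min\{m_\lambda(\odd)+2,\ d+3m_\lambda(1)+3,\ d+r_\lambda+3\}.$$
Equality holds if $d=0$. It also holds if $4\chi\ge 3k+m_\lambda(\odd)+2$ and either $r_\lambda\le 3m_\lambda(1)$ or $d\ge m_\lambda(\odd)-3m_\lambda(1)-1$.
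\end{theorem}

We do not determine $\phi(\lambda,\chi)$ in the remaining cases, where $\chi$ is small, or $d\ge1$ and the middle term is strictly the smallest.

Theorem \ref{thm-general} is new even for ordinary choosability. It rests on a common extension of Theorems \ref{thm-nwwz} and \ref{thm-zz}.

\begin{definition}
A complete multipartite graph $G$ is \emph{$k$-exceptional} if $k$ is even, $|V(G)|+\chi(G)=3k+2$, and either $G=K_{4,2\star(k-1)}$ or every part of $G$ has size $1$ or $3$.
\end{definition}

\begin{theorem}\label{thm-one}
Assume $G$ is a complete multipartite graph with $\chi(G)\le k$ and $|V(G)|+\chi(G)\le 3k+2$. Then $G$ is $k$-choosable if and only if it is not $k$-exceptional.
\end{theorem}

Noel \cite{Noel} conjectured that the largest choice number of an $n$-vertex $\chi$-chromatic graph is attained by a complete $\chi$-partite graph with independence number $\lceil n/\chi\rceil$. As noted in \cite{NWWZ}, this holds when $n\le 2\chi+1$, and when $n\le3\chi$ and $n-\chi$ is even. Theorem \ref{thm-one} completes the range $n\le 3\chi$. It improves on Theorem \ref{thm-nwwz} when $n+\chi\equiv5\pmod 6$.

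\begin{corollary}
If $2\le\chi\le n\le3\chi$ and $n-\chi$ is odd, then the largest choice number of an $n$-vertex $\chi$-chromatic graph is $\max\{\chi,\lceil(n+\chi-2)/3\rceil\}$. Hence Noel's conjecture holds for all $n\le3\chi$.
\end{corollary}

\begin{proof}
Adding edges does not decrease the choice number, and a $k$-exceptional graph has $n+\chi$ even. So Theorem \ref{thm-one} gives the upper bound. For $n-\chi=2s+1$, the graph $K_{3\star s,2,1\star(\chi-s-1)}$ attains it, by (\ref{eq-ohba}) applied to the subgraph $K_{3\star s,1\star(\chi-s)}$. This graph has independence number $3$ when $n>2\chi$.
\end{proof}

Section \ref{sec-one} proves Theorem \ref{thm-one}. Section \ref{sec-noone} treats multi-sets that do not contain $1$, and Section \ref{sec-general} proves Theorem \ref{thm-general}.

\section{The $|\lambda|=1$ case}\label{sec-one}

This section proves Theorem \ref{thm-one}. We follow the plan of \cite{NWWZ}, which is to merge suitable pairs of vertices and apply Hall's Theorem. Our choice of pairs also uses an ordering device from \cite{ZZ}. We need two known facts. The first is a special case of \cite[Lemma 2.1]{ZZ}, which is modelled on a lemma of Kozik, Micek and Zhu \cite{KMZ}. The second is part of the description of bad list assignments in \cite{EOOS}; see also \cite[Theorem 3.1]{ZZbad}.

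\begin{lemma}\label{lem-three}
Assume $L$ is a list assignment of $K_{3\star s,1\star t}$ in which every list has size at least $s+t$, and $\sum_{v\in P}|L(v)|\ge4s+2t-1$ for each $3$-part $P$. Then there is an $L$-colouring.
\end{lemma}

\begin{lemma}\label{lem-four}
Assume $k\ge2$, all lists of $L$ have size exactly $k$, and $K_{4,2\star(k-1)}$ has no $L$-colouring. Then each colour that occurs in some list occurs in exactly half of the lists of each part.
\end{lemma}

By \cite{EOOS} and (\ref{eq-ohba}), $k$-exceptional graphs are not $k$-choosable. For the converse, take a counterexample $G$ with $k$ minimum. Let $L$ be a list assignment with lists of size exactly $k$ for which $G$ has no $L$-colouring. Put $V=V(G)$, $n=|V|$, $\chi=\chi(G)$ and $d=k-\chi$. For $X\subseteq V$, let $L(X)=\bigcup_{v\in X}L(v)$, and let $C=L(V)$.

Clearly $\chi\ge2$. By Theorems \ref{thm-nwwz} and \ref{thm-zz},
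$$d\ge1\quad\text{and}\quad n=3k+2-\chi=2k+d+2,$$
and every proper induced subgraph of $G$ has an $L$-colouring. The first claim is the Small Pot argument of \cite{Kierstead,RS}.

\begin{claim}\label{clm-pot}
$|C|\le n-1$. If $|C|=n-1$, then $|L(X)|\ge|X|$ for every proper subset $X$ of $V$.
\end{claim}

\begin{proof}
Let $X$ maximize $|X|-|L(X)|$. The maximum is positive by Hall's Theorem. For each $W\subseteq V-X$ we have $|L(W)-L(X)|\ge|W|$, so the vertices of $V-X$ can be given distinct colours from their lists, all outside $L(X)$. If $X\ne V$, then together with an $L$-colouring of $G[X]$ this colours $G$. So $V$ is the only maximizer, and both statements follow.
\end{proof}

\begin{claim}\label{clm-two}
No colour lies in three lists of the same part, and the two lists of a $2$-part are disjoint.
\end{claim}

\begin{proof}
For a colour $\gamma$ and a part $P$, let $T=\{v\in P:\gamma\in L(v)\}$. Let $\mu=|T|+1$ if $T=P$, and $\mu=|T|$ otherwise. We must show that $\mu\le2$. Put $G'=G-T$ and $L'(v)=L(v)-\{\gamma\}$. Then $G'$ has no $L'$-colouring, $\chi(G')\le \chi\le k-1$, and $|V(G')|+\chi(G')=3k+2-\mu$. By Theorem \ref{thm-nwwz}, $\mu\le3$. This holds for every part, so no colour lies in all lists of a $3$-part of $G$.

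Suppose $\mu=3$. By the minimality of $k$, the graph $G'$ is $(k-1)$-exceptional.

Assume first that $G'=K_{3\star s,1\star t}$, so that $4s+2t=3k-1$. Each $3$-part of $G'$ is a $3$-part of $G$ or equals $P-T$. Hence it has a vertex $v$ with $|L'(v)|=k$, and its list sizes add up to at least $3k-2$. By Lemma \ref{lem-three}, $G'$ has an $L'$-colouring, a contradiction.

So $G'=K_{4,2\star(k-2)}$. As $\chi(G')=k-1\ge\chi$, there is a vertex $v\in P-T$, and $|L'(v)|=k$. Shrink the lists of $L'$ to size $k-1$ in two ways that differ only at $v$. Neither assignment admits a colouring. Take a colour that is in the first list of $v$ but not in the second. By Lemma \ref{lem-four}, in the first assignment it occurs in exactly half of the lists of each part. Then the second assignment violates Lemma \ref{lem-four}.
\end{proof}

\begin{claim}\label{clm-five}
Every part has at most four vertices.
\end{claim}

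\begin{proof}
Let $P$ be a largest part, and suppose $|P|\ge5$. By Claims \ref{clm-pot} and \ref{clm-two}, $k|P|\le2|C|\le2(n-1)<6k$, so $|P|=5$. Then $n\le5\chi$, so $6n\le5(n+\chi)=15k+10$. Therefore
$$5k\le2|C|\le2(n-1)\le5k+1.$$
It follows that $|C|=n-1$, and that every colour lies in two lists of $P$, except possibly for one colour that lies in one list of $P$.

Call $Z\subseteq V$ \emph{tight} if $|L(Z)|=|Z|$. The function $|L(\cdot)|$ is submodular. So by Claim \ref{clm-pot}, a union of two tight sets is tight unless it equals $V$. Let $Z$ be a maximal tight set with $|P-Z|\ge2$, possibly empty. Then $L(Z)\ne C$.

Some colour $\gamma\notin L(Z)$ lies in the lists of two vertices $u,v\in P$. Indeed, otherwise $C-L(Z)$ is a single colour, so $|Z|=n-2$ and $V-Z\subseteq P$. That colour then lies in the list of only one vertex $z$ of $G$, and $|L(V-\{z\})|\le n-2$, contrary to Claim \ref{clm-pot}.

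Note that $u,v\notin Z$. Colouring $u$ and $v$ with $\gamma$ does not extend to $G$, so by Hall's Theorem some $X\subseteq V-\{u,v\}$ has $|L(X)-\{\gamma\}|<|X|$. By Claim \ref{clm-pot}, $X$ is tight and $\gamma\in L(X)$. Then $X\cup Z$ contradicts the maximality of $Z$.
\end{proof}

Let $n_i$ be the number of $i$-parts, and put $b=n_2+n_4$ and $p=n_3+n_4-d$. From $2n_1+3n_2+4n_3+5n_4=3k+2$ we get
$$3d+2=n_3+2n_4-n_1,\qquad 3p=n_1+2n_3+n_4+2,\qquad k+2=2p+b.$$
As $d\ge1$, we have $n_3+2n_4\ge5$, and so $p\ge2$. Also $b\ge1$, since otherwise $G$ is $k$-exceptional. Finally, $3k+2\le5\chi\le5(k-1)$. Thus
\begin{equation}\label{eq-param}
p\ge2,\qquad k\ge4,\qquad k-p+1=p+b-1\ge p.
\end{equation}

Call the $3$-parts and $4$-parts \emph{big}. A \emph{pair} is a $2$-subset $S=\{u,v\}$ of a big part $P$. Its list is $L^*(S)=L(u)\cap L(v)$, and we write $\ell(S)=|L^*(S)|$. By Claim \ref{clm-two}, $L^*(S)$ is disjoint from $L(P-S)$. The pair $S$ is \emph{good} if $|P|=3$, or if $|P|=4$ and $\ell(S)\ge\ell(P-S)$. A $4$-part is \emph{split} if it can be divided into two pairs, each with $\ell\ge k-p+1$. The lists of these two pairs together contain at least $2(k-p+1)=k+b$ colours.

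The pairs of $P$ have disjoint lists, of total size $k|P|-|L(P)|$. Since $|C|\le n-1=3k+1-\chi$, the number of colours in the lists of the good pairs of $P$ is
\begin{equation}\label{eq-good}
\begin{cases}
3k-|L(P)|\ge\chi-1, &\text{if } |P|=3,\\
\text{at least } (4k-|C|)/2\ge\chi, &\text{if } |P|=4.
\end{cases}
\end{equation}

List the big parts as $F_1,\ldots,F_d,Q_1,\ldots,Q_p$, with the split parts first. Let $Q_1,\ldots,Q_s$ be the split parts among the $Q_i$. If $s\ge1$, then $b\ge n_4\ge d+s$. Choose the order of $Q_{s+1},\ldots,Q_p$ and an integer $\rho$ with $s\le\rho\le p$ so that $Q_i$ has a pair with $\ell\ge i$ whenever $s<i\le\rho$, and so that $\rho$ is as large as possible. Then $\rho\ge1$ by (\ref{eq-good}), and
\begin{equation}\label{eq-rho}
\ell(S)\le\rho\quad\text{for every pair $S$ in a part $Q_i$ with $i>\rho$.}
\end{equation}
We now select disjoint pairs.
\begin{itemize}
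\item For $i\le s$, select the two pairs that show that $Q_i$ is split.
\item For $i=s+1,\ldots,\rho$ in turn, select a pair $S_i$ of $Q_i$ with largest $\ell$, and reserve a new colour of $L^*(S_i)$ for it. This is possible as $\ell(S_i)\ge i$. The pair $S_i$ is good.
\item For $j=1,\ldots,d$ in turn, select a good pair of $F_j$ whose list has an unreserved colour, and reserve such a colour for it. If there is no such pair, \emph{skip} $F_j$.
\end{itemize}
When $F_j$ is treated, at most $\rho+j-1\le p+d-1\le\chi-1$ colours are reserved. So by (\ref{eq-good}), only $F_d$ can be skipped, and in that case $\rho=p$, $|F_d|=3$ and $|L(F_d)|=n-1$.

Let $\mathcal S$ consist of the selected pairs and the remaining single vertices, each with its list. Distinct representatives for these lists would give an $L$-colouring of $G$. Hence there is $X\subseteq\mathcal S$ whose lists have a union $Y$ with $|Y|<|X|$. For a part $P$, let $x(P)$ be the number of members of $X$ that lie in $P$.

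\begin{claim}\label{clm-Y}
$k\le|Y|<2k$. If $F_d$ is skipped, then $x(F_d)\le2$.
\end{claim}

\begin{proof}
Suppose $|Y|<k$. Then $X$ contains only pairs, and at most one from each part, so $|X|\le p+d$. If $X$ has a pair from some $Q_i$ with $i\le s$, then $|Y|\ge p+b-1\ge p+d$. Otherwise the reserved colours show that $|Y|\ge|X|$. Both conclusions contradict $|Y|<|X|$.

If $F_d$ is skipped, then at least $p+d-1\ge d+1$ pairs are selected, so $|\mathcal S|\le2k+1\le n-1$. As $|L(F_d)|=n-1$, we get $x(F_d)\le2$. Hence $|Y|<|X|\le2k$.

If no part is skipped, then $|\mathcal S|\le n-d-\rho=2k+2-\rho$. So $|Y|\ge2k$ would force $\rho=1$, $X=\mathcal S$ and $|X|=2k+1$. But then, by (\ref{eq-param}) and (\ref{eq-rho}), three vertices of $Q_p$ give $|Y|\ge3k-3\ge2k+1$, a contradiction.
\end{proof}

Write $|Y|=k+y$, where $0\le y<k$. By Claim \ref{clm-two}, $x(P)\le1$ if $|P|\le2$, and $x(P)\le3$ if $|P|=4$. If a $4$-part $P$ has exactly one selected pair $S$, then $S$ is good, and the three members of $\mathcal S$ in $P$ have $\ell(S)+2k-\ell(P-S)\ge2k$ colours in their lists. Thus $x(F_j)\le2$ for all $j$, and $x(Q_i)\le2$ for $i\le\rho$. Since $|X|>k+y=\chi+d+y$, it follows that
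\begin{equation}\label{eq-count}
\sum_{i=1}^p\max\{x(Q_i)-1,0\}>y.
\end{equation}

\medskip
\noindent{\bf Case 1}: $x(Q_i)=3$ for some $i$.
\medskip

Then $\rho<i\le p$, and (\ref{eq-rho}) gives $y\ge2k-3\rho$. By (\ref{eq-param}), $k\ge2p-1\ge p+\rho$, so $y\ge2p-\rho$. But the sum in (\ref{eq-count}) is at most $\rho+2(p-\rho)=2p-\rho$, a contradiction.

\medskip
\noindent{\bf Case 2}: $x(Q_i)\le2$ for all $i$.
\medskip

By (\ref{eq-count}), $x(Q_i)=2$ for some $i>y$. We show that $y\ge i$, which is a contradiction.
\begin{itemize}
\item If $i\le s$, then $y\ge b\ge s\ge i$.
\item If $s<i\le\rho$ and $S_i\in X$, then $y\ge\ell(S_i)\ge i$.
\item If $s<i\le\rho$ and $S_i\notin X$, then $Q_i$ is a $4$-part and $X$ contains both vertices of $Q_i-S_i$. As $S_i$ is good and $Q_i$ is not split, $\ell(Q_i-S_i)\le k-p$. So $y\ge p\ge i$.
\item If $i>\rho$, then $y\ge k-\rho\ge k-p+1\ge p\ge i$, by (\ref{eq-rho}) and (\ref{eq-param}).
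\end{itemize}
Theorem \ref{thm-one} is proved.

\section{The $m_\lambda(1)=0$ case}\label{sec-noone}

Let $G$ be a complete multipartite graph with $\chi(G)\le k$. Its \emph{excess} with respect to $k$ is $e=|V(G)|+\chi(G)-3k$. We view $G$ as a family of $k$ \emph{cells}, namely its parts and $d=k-\chi(G)$ empty cells. A part $P$ has weight $w(P)=|P|-2$, and an empty cell has weight $-3$. The total weight is $e$. By Theorems \ref{thm-nwwz} and \ref{thm-one}, $G$ is $k$-choosable if $e\le1$, or if $e=2$ and $k$ is odd. We write $\alpha(G)$ for the size of a largest part.

As in \cite{ZZmin}, we spend one odd member of $\lambda$ on a subgraph of positive excess. Here that subgraph may contain only a portion of a part.

\begin{lemma}\label{lem-noone}
Assume $m_\lambda(1)=0$, $k=k_\lambda$ and $c=m_\lambda(\odd)$. Let $G$ be a complete multipartite graph with $d=k-\chi(G)\ge0$ and excess $e\le c+1$. Then $G$ is $\lambda$-choosable if one of the following holds:
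\begin{enumerate}
\item[\rm(i)] $\alpha(G)\le3$;
\item[\rm(ii)] $\alpha(G)\le4$ and $e\le d+r_\lambda+2$;
\item[\rm(iii)] $e\le d+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$. If $e\le1$ or $c\le1$, then $G$ is $k$-choosable. So assume $e\ge2$ and $c\ge2$. If $d=0$ and $\alpha(G)\ge5$, then (iii) holds and $G$ is $k$-choosable by Theorem \ref{thm-zz}. So assume $d\ge1$ or $\alpha(G)\le4$.

Suppose first that $d=0$ and $G=K_{4\star s,1\star(k-s)}$. As $e\ge2$, we have $s\ge1$, so (ii) or (iii) holds, and $3s-k=e\le r_\lambda+2$. Since $k+r_\lambda=3\sum_i\lceil k_i/3\rceil$, we can write $s=\sum_is_i$ with $0\le s_i\le\lceil k_i/3\rceil$. Divide the parts of $G$ among the graphs $K_{4\star s_i,1\star(k_i-s_i)}$. The $i$th graph has at most $2k_i+2$ vertices and is $k_i$-choosable by Theorem \ref{thm-zz}. Given a $\lambda$-list assignment, we colour the $i$th graph from $C_i$. From now on, assume $G$ is not of this form when $d=0$.

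Choose an odd member $h$ of $\lambda$, taking the smallest odd multiple of $3$ in $\lambda$ if there is one. Then $k-h\ge3(c-1)$, and $k-h\ge5(c-1)$ if $h\ne3$. Let $t=\min\{d,c-1\}$.

\begin{claim}\label{clm-step}
There is $U\subseteq V(G)$ such that $G[U]$ is $h$-choosable, and such that, with respect to $k-h$, the graph $G-U$ has $d'\ge\max\{t-1,0\}$ empty cells and excess $e'\le e-1$.
\end{claim}

\begin{proof}
Set aside $t$ empty cells. The other $k-t\ge h$ cells have total weight $e+3t$, and
\begin{equation}\label{eq-total}
0<e+3t\le4c-2.
\end{equation}
So some $h$ of them have positive total weight. Among such families of $h$ cells, let $I$ have the least total weight $w(I)$. Let $J$ consist of the $k-h-t$ cells that are neither in $I$ nor set aside. Let $P$ be a heaviest cell of $I$, so that $w(P)\ge1$. If $w(I)\le2$, then the union of $I$ is the required set $U$, as $h$ is odd. So assume $w(I)\ge3$.

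\medskip
\noindent{\bf Case 1}: $d=0$.
\medskip

All weights lie in $\{-1,0,1,2\}$. By the choice of $I$, if a cell of $J$ is lighter than a cell of $I$, then their weights differ by at least $3$, and so they are $-1$ and $2$. Since $w(J)\le c-2<|J|$, some cell of $J$ has weight at most $0$. That cell therefore has weight $-1$, and $w(P)=2$. Comparing with these two cells, we see that no cell of $I$ or $J$ has weight $0$ or $1$. So $G$ has only $1$-parts and $4$-parts, which was excluded.

\medskip
\noindent{\bf Case 2}: $d\ge1$.
\medskip

Here $t\ge1$. Let $z=w(I)-w(P)$, and suppose $z\ge6$. Replacing $P$ by any cell of $J$ keeps the total weight positive, so every cell of $J$ has weight at least $w(P)$. If $h=3$, then $w(P)\ge3$ and $|J|\ge2(c-1)$, so $e+3t\ge9+6(c-1)$. If $h\ne3$, then $|J|\ge4(c-1)$, so $e+3t\ge7+4(c-1)$. Both bounds contradict (\ref{eq-total}). Hence $z\le5$.

If $z\in\{4,5\}$, replace $P$ in $I$ by one of the empty cells set aside. The new family has weight $1$ or $2$, and we let $U$ be its union.

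If $z\le3$, choose $P_0\subseteq P$ with $|P_0|=4-z\ge1$. As $|P|=w(I)-z+2\ge5-z$, such a set exists and $P_0\ne P$. Replace $P$ in $I$ by $P_0$. The new family has weight $2$, and we let $U$ be its union. The $k-h$ cells of $G-U$ are those of $J$, the part $P-P_0$, and $t-1$ further empty cells. Their total weight is $w(J)+(w(I)-4)-3(t-1)=e-1$.
\end{proof}

Let $\lambda'=\lambda-\{h\}$. We check that the induction hypothesis applies to $G-U$ and $\lambda'$. We have $e'\le c=m_{\lambda'}(\odd)+1$ and $\alpha(G-U)\le\alpha(G)$, so (i) is inherited. Also $d'\ge\min\{d,e-2\}-1$. If (iii) holds for $G$, then $d'+2\ge e-1\ge e'$. Assume (ii) holds for $G$. If $3$ divides $h$, then $r_{\lambda'}=r_\lambda$ and
$$d'+r_{\lambda'}+2\ge\min\{d+r_\lambda+1,\ e-1\}\ge e'.$$
Otherwise no odd member of $\lambda$ is divisible by $3$, so $r_{\lambda'}\ge c-1\ge e'-1$.

Thus $G-U$ is $\lambda'$-choosable. Given a $\lambda$-list assignment of $G$, we colour $G[U]$ from the set $C_i$ that corresponds to $h$, and $G-U$ from the other sets.
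\end{proof}

\section{The general case}\label{sec-general}

Let $\lambda=\{k_1,\ldots,k_q\}$ be non-trivial. Put $k=k_\lambda$, $a=m_\lambda(1)$, $o=m_\lambda(\odd)$ and $d=k-\chi\ge0$. We begin with the upper bounds. The first lemma applies a standard construction (see \cite{NWWZ}) to each set $C_i$ separately.

\begin{lemma}\label{lem-upper}
Let $m\ge2$ and $s=d+1+\sum_{i=1}^q\lceil k_i/m\rceil$. If $s\le\chi$, then $K_{(m+1)\star s,1\star(\chi-s)}$ is not $\lambda$-choosable.
\end{lemma}

\begin{proof}
Take disjoint sets $C_i$ of size $k_i+\lceil k_i/m\rceil$. Divide $C_i$ into sets $C_{i,1},\ldots,C_{i,m+1}$, possibly empty, each of size at most $\lceil k_i/m\rceil$. Give the $j$th vertex of each part the list $\bigcup_i(C_i-C_{i,j})$. This is a $\lambda$-list assignment, and no colour lies in all lists of an $(m+1)$-part. So a colouring needs $\chi+s$ colours, while there are only $\chi+s-1$.
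\end{proof}

This graph has $\chi+ms$ vertices. For $m=2$, the condition $s\le\chi$ reads $4\chi\ge3k+o+2$, and it implies the condition for $m=3$. Taking $m=2$ and $m=3$, we obtain
\begin{equation}\label{eq-upper}
\phi(\lambda,\chi)\le2k+d+\min\{o+2,\ d+r_\lambda+3\}\quad\text{whenever } 4\chi\ge3k+o+2.
\end{equation}
The condition holds when $d=0$, because $k-o$ is even and positive.

The next lemma and its lists are due to Zhu and Zhu \cite{ZZmin}. We include a proof so that nothing here depends on that paper.

\begin{lemma}\label{lem-five}
$K_{5\star(a+1),2\star(k-a-1)}$ is not $\lambda$-choosable. Hence $\phi(\lambda)\le2k+3a+3$.
\end{lemma}

\begin{proof}
Write each member of $\lambda$ other than $1$ as a sum of $2$'s and $3$'s. We build disjoint colour sets $A$, $B$ and $E$, where $|E|=a$. Each colour of $A\cup B$ has a \emph{type}, which is a subset of $\{1,\ldots,5\}$.
\begin{itemize}
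\item For each summand $3$, put colours of types $123,345,124$ into $A$, and colours of types $34,15,25$ into $B$.
\item For each summand $2$, put colours of types $123,345$ into $A$, and colours of types $14,25$ into $B$.
\end{itemize}
The $j$th vertex of a $5$-part gets $E$ and all colours whose type contains $j$. The vertices of a $2$-part get $A\cup E$ and $B\cup E$. This is a $\lambda$-list assignment, and $|A|=|B|=k-a$.

Suppose there is a colouring from these lists. A monochromatic part must use a colour of $E$, and there are only $2k-a$ colours. So exactly $a$ parts are monochromatic, and each of the other $k-a$ parts uses exactly two colours, both from $A\cup B$. Each such $2$-part uses a colour of $A$. If two types cover $\{1,\ldots,5\}$, then neither is one of $34,15,25,14$, so each such $5$-part uses two colours of $A$. There is at least one such $5$-part. Hence $|A|\ge k-a+1$, a contradiction.
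\end{proof}

We turn to the lower bound. Let $G$ be a $\chi$-chromatic graph with fewer vertices than the bound in Theorem \ref{thm-general}. By adding edges, we may assume $G$ is complete $\chi$-partite. Its excess is $e=|V(G)|-2k-d$, so
$$e\le\min\{o+1,\ d+3a+2,\ d+r_\lambda+2\}.$$
Given a $\lambda$-list assignment, each set $C_i$ with $k_i=1$ can be used to colour one whole part. If $\chi\le a$, we are done. Otherwise colour the $a$ largest parts in this way. Let $G'$ be the rest of $G$, and let $\lambda'$ be $\lambda$ with its $1$'s removed. It suffices to show that $G'$ is $\lambda'$-choosable.

We have $k_{\lambda'}-\chi(G')=d$, $m_{\lambda'}(\odd)=o-a$ and $r_{\lambda'}=r_\lambda-2a$. Let $\alpha=\alpha(G')$, and let $e'$ be the excess of $G'$ with respect to $k_{\lambda'}$. If $\alpha\le2$, then $e'\le0$ and Theorem \ref{thm-nwwz} applies. If $\alpha\ge3$, then
$$e'\le e-a(\alpha-2)\le m_{\lambda'}(\odd)+1.$$
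For $\alpha=3$, condition (i) of Lemma \ref{lem-noone} holds. For $\alpha=4$, we have $e'\le e-2a\le d+r_{\lambda'}+2$, so (ii) holds. For $\alpha\ge5$, we have $e'\le e-3a\le d+2$, so (iii) holds. In each case $G'$ is $\lambda'$-choosable, which proves the lower bound.

For $d=0$, equality follows from (\ref{eq-upper}) and Lemma \ref{lem-five}. If $r_\lambda\le3a$ or $d\ge o-3a-1$, then $d+3a+3\ge\min\{o+2,d+r_\lambda+3\}$, so (\ref{eq-upper}) gives equality whenever $4\chi\ge3k+o+2$. This proves Theorem \ref{thm-general}, and with it Theorem \ref{thm-main}.

\end{document}
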